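# Ross's second conjecture holds for Brownian queues and in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross conjectured in 1978 that speeding up the environment that modulates a queue's input reduces the mean delay. Earlier positive results need dependence assumptions on the environment, and the general statement was recently refuted in light traffic. We prove the conjecture for Brownian queues in every stationary environment. For Cox/GI/1 queues with light-tailed service, we deduce that it holds up to a logarithmic additive error. The relative error therefore vanishes in heavy traffic, uniformly over environments and speeds.

## 1. The problem and the results

Let $(\lambda(t))_{t\in\mathbb R}$ be a nonnegative, measurable, stationary process with $0<\mathbb E\lambda(0)<\infty$. Given $\lambda$, customers arrive at a single-server queue as a Poisson process of rate $\lambda(ct)$, where $c>0$ is the speed of the environment. Service times are i.i.d., with first two moments $\beta_1>0$ and $\beta_2$. The load is $\rho=\beta_1\mathbb E\lambda(0)$.

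Let $J$ be an independent rate-one compound Poisson process whose jumps are service times. The stationary workload and the mean waiting time of a customer are
$$
V_c=\sup_{t\ge0}\Big[J\Big(\int_{-t}^0\lambda(cs)\,ds\Big)-t\Big],\qquad d(c)=\frac{\mathbb E[\lambda(0)V_c]}{\mathbb E\lambda(0)} .
$$
**Ross's second conjecture** [11] says that $d(c)$ is nonincreasing. By Brumelle's formula [2], $\mathbb EV_c=\rho\, d(c)+\beta_2\mathbb E\lambda(0)/2$, so it can equally be stated for the mean workload.

### Previous results

- Rolski [10] proved Ross's first conjecture: for ergodic $\lambda$ and $\rho<1$, $d(c)$ is at least the M/GI/1 value $\beta_2\mathbb E\lambda(0)/(2(1-\rho))$.
- The second conjecture was proved for special Markov environments by Chang, Chao and Pinedo [3], and for doubly stochastically monotone chains by Bäuerle and Rolski [1]. Miyoshi and Rolski [9] proved it under a regularity condition based on directional convexity.
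- Leskelä [8] asked whether it holds in every stationary ergodic environment.
- Shmalo [12] showed in 2026 that it does not, with examples at very low load and nearly deterministic service. He also characterized the service laws for which the second-order light-traffic coefficient is monotone in every bounded, mean-square-continuous environment. Exponential service is one of them.

This leaves open whether Ross's principle holds in arbitrary environments at the other end of the load range, in heavy traffic and in the Brownian model. We show that it does.

### New results

Let $(\mu(t),\sigma^2(t))$ be a measurable stationary process with $\mathbb E|\mu(0)|+\mathbb E\sigma^2(0)<\infty$, and let $B$ be an independent standard Brownian motion. The stationary workload of the Brownian queue at speed $c$, and its conditional mean, are
$$
Z_c=\sup_{t\ge0}\Big[\int_{-t}^0\mu(cs)\,ds+B\Big(\int_{-t}^0\sigma^2(cs)\,ds\Big)\Big],\qquad \bar Z_c=\mathbb E[Z_c\mid \mu,\sigma^2].
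$$
Infinite values are allowed, with $0\cdot\infty=0$ and $\varphi(\infty)=\lim_{x\to\infty}\varphi(x)$.

**Theorem 1.** *For every nondecreasing convex $\varphi:[0,\infty)\to[0,\infty)$, the function*
$$
c\mapsto \mathbb E\big[\sigma^2(0)\,\varphi(\bar Z_c)\big]
$$
*is nonincreasing. In particular $\mathbb E[\sigma^2(0)Z_c]$ is nonincreasing. If $\sigma$ is a positive constant, so is $\mathbb EZ_c$.*

The theorem covers reflected Markov-modulated Brownian motion with phase generator $cQ$, for arbitrary $Q$. For a periodic drift and constant $\sigma$, it shows that both the average and the peak of the expected workload are nonincreasing in the frequency.

The weight $\sigma^2(0)$ corresponds to the weight $\lambda(0)$ in $d(c)$, and it cannot be dropped. For example, take two equally likely Markov phases with $(\mu,\sigma^2)=(-1,0)$ and $(-3,1)$. Then $\mathbb EZ_c$ tends to $1/12$ as $c\to0$ and to $1/8$ as $c\to\infty$.

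**Theorem 2.** *Suppose the service time has a finite exponential moment. There are constants $C,C'$, depending only on the service law, such that for every environment and all $c_1<c_2$,*
$$
d(c_2)\le d(c_1)+C\log\big(2+d(c_1)\big).
$$
*If $\lambda$ is ergodic and $\frac12\le\rho<1$, then*
$$
d(c_2)\le\Big(1+C'(1-\rho)\log\frac1{1-\rho}\Big)\,d(c_1).
$$

By [12], some error term is necessary in Theorem 2.

**Theorem 3.** *For exponential service, every environment and all $c_1<c_2$,*
$$
d(c_2)\le d(c_1)+12\,\beta_1\log(c_2/c_1).
$$

We do not decide whether the error term in Theorem 3 can be removed.

### Method

We follow the strategy of Latouche and Nguyen [6, 7]: replace a modulated Brownian motion by a rapidly oscillating fluid queue, compute with the fluid queue, and pass to the limit. They use this to obtain exit probabilities and occupation times. We use it to obtain an inequality, with a fluid queue whose descending phases are instantaneous.

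Section 3 bounds the derivative of the mean with respect to the speed, at each fixed time, by a functional of the current distribution. Section 4 shows that the main term of this functional has nonpositive time average. The remaining term vanishes in the Brownian limit.

## 2. A periodic fluid queue

In Sections 2–4, $\lambda$ is a deterministic, smooth, positive, periodic function with primitive $\Lambda$. Write $\langle\cdot\rangle$ for the average over one period. Assume $\bar\lambda=\langle\lambda\rangle<1$, and put $\lambda_*=\min\lambda$.

For $v>0$, let $N_v$ be a two-sided compound Poisson process with jump rate $1/v$ and exponential jumps of mean $v$. Define
$$
Y_v(t)=\sup_{s\le t}\big[\Lambda(t)-\Lambda(s)-N_v(t)+N_v(s)\big],\qquad n_v(t)=\mathbb EY_v(t)/v .
$$
Thus $Y_v$ rises at rate $\lambda(t)$ and makes exponential downward jumps, truncated at zero.

**Proposition 4.** *Let $0<v_1<v_2$.*

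*(a) $\langle\lambda n_{v_2}\rangle\le\langle\lambda n_{v_1}\rangle+12\bar\lambda\log(v_2/v_1)$.*

*(b) If $\varphi$ is smooth and convex with $0\le\varphi'\le1$, then*
$$
\langle\varphi(n_{v_2})\rangle\le\langle\varphi(n_{v_1})\rangle+2\int_{v_1}^{v_2}\big(1+(1-\lambda_*)\langle n_v\rangle\big)\frac{dv}v .
$$

By scaling,
$$
n_v(t)=\mathbb E\sup_{s\ge0}\Big[\frac{\Lambda(t)-\Lambda(t-vs)}v-N_1(s)\Big].
$$
Since $\Lambda(t)-\bar\lambda t$ is bounded, dominated convergence shows that $n_v(t)$ is continuous in $(v,t)$. Also, $n_{vw}(t)$ for the rate $\lambda$ equals $n_w(t/v)$ for the rate $\lambda(v\,\cdot)$, and this replacement preserves $\bar\lambda$ and $\lambda_*$. It therefore suffices to bound upper right derivatives at $v=1$.

Let $S$ be a standard exponential variable. For a function $f(t,u)$ on $\mathbb R\times[0,\infty)$, put
$$
K_vf(t,u)=\mathbb Ef(t,u+vS),\qquad \mathcal D_vf=f_t+\lambda f_u+(f-K_vf)/v .
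$$
Write $K=K_1$, $\mathcal D=\mathcal D_1$ and $f^S=f(t,u+S)$. For $v=1$ define
$$
G(t,u)=\mathbb P(Y_1(t)>u),\qquad p=-G_u,\qquad P(t,u)=\int_u^\infty G(t,u')\,du',\qquad m(t)=P(t,0)=n_1(t).
$$

**Lemma 5.** *The function $G$ is smooth, $G(t,0)=1$, $\mathcal DG=0$ and $p>0$. With $\kappa=1/\bar\lambda-1$, both $G$ and $G-KG$ lie between positive multiples of $e^{-\kappa u}$, and $p+|G_t|=O(e^{-\kappa u})$.*

*Proof.* The variable $Y_1(t)$ differs by a bounded amount from the corresponding supremum with constant rate $\bar\lambda$. That is the supremum of a Lévy process with no upward jumps, and it is exponential with rate $\kappa$. This gives the bounds on $G$. They imply $G(t,u+s)\le G(t,u)/2$ for all large $s$, uniformly in $(t,u)$, which gives the bounds on $G-KG$.

Let $s$ solve $\Lambda(t)-\Lambda(s)=u$, and put $u'=u-\Lambda(t)+\Lambda(t')$. Conditioning on the last jump before $t$ gives
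$$
G(t,u)=e^{-(t-s)}+\int_s^te^{-(t-t')}KG(t',u')\,dt' .
$$
Since $\partial_uKG=KG-G$, this identity shows that $G$ is continuous, and then by induction that it is smooth with bounded derivatives. Differentiating gives $\mathcal DG=0$ and
$$
p(t,u)=e^{-(t-s)}\frac{1-KG(s,0)}{\lambda(s)}+\int_s^te^{-(t-t')}(G-KG)(t',u')\,dt'>0 .
$$
As $\kappa\bar\lambda<1$, the right side is $O(e^{-\kappa u})$. The bound on $G_t$ follows from $\mathcal DG=0$. ∎

These bounds justify all differentiations under integrals below. The operator $\mathcal D$ commutes with $\partial_u$, with each $K_v$, and with $\int_u^\infty$. Hence it annihilates $G$, $KG$, $p$ and $P$.

Directly from the definition, for smooth $\Theta$ and possibly vector-valued $f$,
$$
\mathcal D\,\Theta(f)=\nabla\Theta(f)\cdot\mathcal Df+\mathbb E\big[\Theta(f)+\nabla\Theta(f)\cdot(f^S-f)-\Theta(f^S)\big]. \tag{1}
$$
In particular $\mathcal D\Theta(f)\le0$ if $\Theta$ is convex and $\mathcal Df=0$. Another special case is
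$$
\mathcal D(f_1f_2)=f_1\mathcal Df_2+f_2\mathcal Df_1-\mathbb E\big[(f_1-f_1^S)(f_2-f_2^S)\big]. \tag{2}
$$

## 3. A pointwise bound on the derivative

Define
$$
H=\sqrt G,\qquad I=\int_u^\infty H\,du',\qquad k=H(1-\log H),\qquad \psi(q)=2q(1-\log q),
$$
and
$$
\Phi=kI-P+\psi(G).
$$

**Lemma 6.** $\mathcal D\Phi\ge\frac12(G-K^2G)$.

*Proof.* By (1), $\mathcal DH=\mathbb E(H-H^S)^2/(2H)$. Integrating over $(u,\infty)$ and applying the Cauchy–Schwarz inequality,
$$
\mathcal DI\ge\frac{\mathbb E(I-I^S)^2}{2I}. \tag{3}
$$
Fix $(t,u)$ and put
$$
g=-\log H\ge0,\qquad r(s)=\frac{H(t,u+s)}{H(t,u)}\in(0,1],\qquad x=\frac IH,\qquad y=\frac{I-I^S}H=\int_0^Sr(s)\,ds\le x .
$$
Write $r=r(S)$ and $\eta=1-r+r\log r$. Then $\eta=\int_r^1(-\log q)\,dq\ge(1-r)^2/2$. Direct calculation and (1) give
$$
k-k^S=H\big[g(1-r)+\eta\big],\qquad \mathcal Dk=H\,\mathbb E\big[g(1-r)^2/2+\eta\big].
$$
Substituting these and (3) into (2),
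$$
\mathcal D(kI)\ge G\,\mathbb E\Big[\frac{g\,(y-x(1-r))^2}{2x}+\frac{y^2}{2x}+(x-y)\eta\Big].
$$
Drop the first term, and use $\eta\ge(1-r)^2/2$ and $y^2/(2x)+x(1-r)^2/2\ge y(1-r)$. This gives
$$
\mathcal D(kI)\ge\tfrac12G\,\mathbb E\big[y(1-r^2)\big]. \tag{4}
$$

Next let $U(s)=\int_0^s(1-r(s'))\,ds'$, so that $U(S)=S-y$. Integration by parts gives $\mathbb EU(S)^2=2\mathbb E[U(S)U'(S)]$. Cauchy–Schwarz then gives the classical Hardy-type inequality $\mathbb E[U(S)U'(S)]\le2\mathbb EU'(S)^2$. Hence
$$
\tfrac12\mathbb E\big[(S-y)(1-r^2)\big]\le\mathbb E[U(S)U'(S)]\le2\,\mathbb E(1-r)^2. \tag{5}
$$
By (1) and $\log r\ge1-1/r$,
$$
\mathcal D\psi(G)=2G\,\mathbb E\big[r^2\log r^2-r^2+1\big]\ge2G\,\mathbb E(1-r)^2. \tag{6}
$$
Combining (4)–(6) with $\mathcal DP=0$ yields $\mathcal D\Phi\ge\frac12G\,\mathbb E[S(1-r^2)]$. This is the claim, because $K^2G=\mathbb E[S\,G^S]$. ∎

Put $I_0(t)=I(t,0)$ and $R(t)=(K_{1/2}\psi(G))(t,0)$. Note that $0\le R\le2$.

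**Lemma 7.** *Uniformly in $t$, as $\varepsilon\downarrow0$,*
$$
n_{1+\varepsilon}\le m+\varepsilon\,(I_0-2m+R)+O(\varepsilon^2).
$$

*Proof.* Let $F=K_{1/2}\Phi$. Comparing Laplace transforms of the kernels shows that $\frac12K_{1/2}(1+K)=K$. Also $(1-K)G=Kp$. So Lemma 6 gives
$$
\mathcal DF\ge K(1-K)G=K^2p .
$$
Both $\psi(G)$ and $kI-P$ are nonincreasing in $u$, the latter because $(kI-P)_u=k_uI+G\log H\le0$. Therefore
$$
F_u\le0,\qquad F(t,0)\le I_0-m+R. \tag{7}
$$

Let $v=1+\varepsilon$. Since $(P-K_vP)/v=K_vG$,
$$
\mathcal D_vP=K_vG-KG=-\varepsilon K^2p+O(\varepsilon^2e^{-\kappa u}).
$$
Since $F=O((1+u)e^{-\kappa u})$, we also have $\mathcal D_vF=\mathcal DF+O(\varepsilon e^{-\kappa u/2})$. Thus $\mathcal D_v(P+\varepsilon F)\ge-C\varepsilon^2e^{-\kappa u/2}$.

The function $\zeta=\exp\big(-\frac\kappa2(u-\Lambda(t)+\bar\lambda t)\big)$ is periodic in $t$ and satisfies
$$
\mathcal D_v\zeta=\frac\kappa2\Big(\frac1{1+v\kappa/2}-\frac1{1+\kappa}\Big)\zeta .
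$$
For $v\le3/2$ this is at least a positive multiple of $e^{-\kappa u/2}$.

Let $P^{(v)}(t,u)=\mathbb E(Y_v(t)-u)^+$. By Lemma 5 and scaling, $\mathcal D_vP^{(v)}=0$ and $P^{(v)}_u(t,0)=-1$. So for a large constant $C_1$ independent of $\varepsilon$, the function
$$
\Psi=P+\varepsilon F+C_1\varepsilon^2\zeta-P^{(v)}
$$
satisfies $\mathcal D_v\Psi>0$ and $\Psi_u(t,0)<0$. It is periodic in $t$ and tends to $0$ as $u\to\infty$.

If $\Psi$ took a negative value, it would attain a global minimum. This cannot occur at $u=0$, since $\Psi_u(t,0)<0$. At an interior minimum, $\mathcal D_v\Psi=(\Psi-K_v\Psi)/v\le0$, which is also impossible. Hence $\Psi\ge0$. Set $u=0$, divide by $1+\varepsilon$, and use (7). ∎

## 4. Averaging along quantile curves

For $z\ge0$ define $X(t,z)$ by $G(t,X(t,z))=e^{-z}$. It is smooth and periodic in $t$, and $X(t,0)=0$. Evaluating at $u=X(t,z)$, define the following functions of $(t,z)$:
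$$
M=\frac PG,\qquad a=\frac{G-KG}G\in(0,1),\qquad \xi=\frac Gp=X_z .
$$
Here $M$ is the mean excess over the quantile $X$. It is bounded, and $M(t,0)=m(t)$.

The equation $\mathcal DG=0$ gives $\lambda-X_t=a\xi$. Hence, for $f$ decaying exponentially in $u$ together with its first derivatives,
$$
\frac d{dt}f(t,X)=\mathcal Df-a\xi f_u-f+Kf,\qquad
\frac d{dt}\int_X^\infty f\,du=\int_X^\infty\mathcal Df\,du+a\xi f-Kf. \tag{8}
$$
The second identity uses $\int_u^\infty(f-Kf)=Kf$. Applying it to $f=G$, and differentiating the definitions of $a$ and $M$ in $z$, we get
$$
M_t=a\xi-(1-a)=a_z,\qquad M_z=M-\xi. \tag{9}
$$
Time derivatives of periodic functions average to zero. So for every $z$,
$$
\langle1-a\rangle=\langle a\xi\rangle=\bar\lambda. \tag{10}
$$
Now take $f=P$ and $z=0$ in the second identity of (8). Since $KP=P-KG$, this gives $\langle m\rangle=\langle\lambda m\rangle+\bar\lambda$. By scaling,
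$$
\langle n_v\rangle=\langle\lambda n_v\rangle+\bar\lambda\qquad\text{for all }v>0. \tag{11}
$$

**Lemma 8.** *The average $\langle M\rangle$ is nonincreasing in $z$. For $\varphi$ as in Proposition 4(b),*
$$
\partial_z\langle\varphi(M)\rangle\le(1-\lambda_*)\langle m\rangle .
$$

*Proof.* Suppose $f$ is as in (8), is periodic in $t$, and satisfies $\mathcal Df\le0$. Adding the two identities in (8) and averaging gives $\langle a\xi(f-f_u)-f\rangle\ge0$. Write $f(t,X)=e^{-z}\gamma(t,z)$. Then $\xi f_u=e^{-z}(\gamma_z-\gamma)$, and the inequality becomes
$$
\langle M_t\,\gamma-a\,\gamma_z\rangle\ge0. \tag{12}
$$
We apply (12) twice.

First take $f=G^2/(G-KG)$, which is a convex function of $(G,KG)$. Then $\gamma=1/a$. By (9), the expression in (12) equals $2M_t/a=2(\xi+1-1/a)$. Thus
$$
\langle\xi\rangle\ge\langle1/a\rangle-1. \tag{13}
$$

Next take $f=G\,\chi(P/G)$, where $\chi'(x)=(1+x)\varphi'(x)$. The function $\chi$ is convex on $[0,\infty)$, so $f$ is convex in $(G,P)$. Now $\gamma=\chi(M)$, and by (9) the expression in (12) equals
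$$
M_t\big(\chi(M)+\chi'(M)\big)+\varphi'(M)\big[(1+M)-a(1+M)^2\big].
$$
The first term is a time derivative. By the AM–GM inequality, the bracket is at most $1/a-(1+M)$. Therefore
$$
\langle\varphi'(M)/a\rangle\ge\langle\varphi'(M)(1+M)\rangle. \tag{14}
$$
With $\varphi(x)=x$, (13) and (14) give $\langle\xi\rangle\ge\langle M\rangle$. By (9), this proves the first claim.

For the second claim we show that $a\xi\ge\lambda_*$. The function $f=G-KG-\lambda_*p$ satisfies $\mathcal Df=0$ and tends to zero as $u\to\infty$. It is nonnegative at $u=0$, where $G-KG=\lambda p$. At a negative global minimum we would have $\mathcal Df=f-Kf<0$, which is impossible. So $f\ge0$, that is, $a\xi\ge\lambda_*$.

Together with (14), this gives $\langle\varphi'(M)\xi\rangle\ge\lambda_*\langle\varphi'(M)M\rangle$. Hence
$$
\partial_z\langle\varphi(M)\rangle=\langle\varphi'(M)(M-\xi)\rangle\le(1-\lambda_*)\langle M\rangle\le(1-\lambda_*)\langle m\rangle .\qquad∎
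$$

**Proof of Proposition 4.** By (9) and integration by parts,
$$
I_0-m=\int_0^\infty e^{-z/2}(M-M_z)\,dz-m=\int_0^\infty\tfrac12e^{-z/2}M\,dz. \tag{15}
$$

*(a)* Lemma 8 and (15) give $\langle I_0-2m\rangle\le0$. It remains to bound $\langle R\rangle$. By (9), $(ae^{-X})_z=-(1-a)e^{-X}$, so
$$
1-e^{-X(t,z)}\le1-a(t,z)e^{-X(t,z)}\le1-a(t,0)+\int_0^z\big(1-a(t,z')\big)\,dz' .
$$
By (10), $\langle1-e^{-X}\rangle\le(1+z)\bar\lambda$. Since $\psi(G)=\int_0^G(-2\log q)\,dq$, Fubini's theorem gives
$$
\langle R\rangle=\int_0^\infty2ze^{-z}\langle1-e^{-2X}\rangle\,dz\le4\bar\lambda\int_0^\infty z(1+z)e^{-z}\,dz=12\bar\lambda .
$$
By Lemma 7, the upper right derivative of $\langle n_v\rangle$ at $v=1$ is at most $12\bar\lambda$. By scaling, it is at most $12\bar\lambda/v$ at every $v$. Integrate and use (11).

*(b)* Convexity, Jensen's inequality in (15), and Lemma 8 give
$$
\langle\varphi'(m)(I_0-2m)\rangle\le\langle\varphi(I_0-m)-\varphi(m)\rangle\le(1-\lambda_*)\langle m\rangle\int_0^\infty\tfrac12ze^{-z/2}\,dz=2(1-\lambda_*)\langle m\rangle .
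$$
Also $\varphi'(m)R\le2$. By Lemma 7, the upper right derivative of $\langle\varphi(n_v)\rangle$ at $v=1$ is at most $2+2(1-\lambda_*)\langle m\rangle$. Scale and integrate as before. ∎

## 5. The Brownian limit: proof of Theorem 1

In Steps 1 and 2 the arguments of $\varphi$ are bounded. By uniform approximation on compact sets and multiplication by a constant, we may assume there that $\varphi$ is smooth with $0\le\varphi'\le1$.

**Step 1: periodic drift.** Let $h$ be smooth, with $h'$ periodic of mean $-\alpha<0$. Put
$$
b_c(t)=\frac1c\,\mathbb E\sup_{s\ge0}\big[h(t)-h(t-s)+\sqrt c\,B(s)\big].
$$
We claim that $\langle\varphi(b_c)\rangle$ is nonincreasing in $c$.

For small $\varepsilon>0$, take the fluid queue with $\lambda=1+\varepsilon h'$ and $v=\varepsilon^2c/2$. With $L_\varepsilon(s)=(s-N_v(s))/\varepsilon$,
$$
\frac\varepsilon2\,n_v(t)=\frac1c\,\mathbb E\sup_{s\ge0}\big[h(t)-h(t-s)+L_\varepsilon(s)\big].
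$$
By the functional central limit theorem, $L_\varepsilon$ converges in law to $\sqrt c\,B$. For $\theta\ge0$,
$$
\log\mathbb Ee^{\theta L_\varepsilon(1)}=\frac{c\theta^2/2}{1+v\theta/\varepsilon}\le\frac{c\theta^2}2 .
$$
Taking $\theta=\alpha/c$, the maximal inequality for positive supermartingales gives
$$
\mathbb P\Big(\sup_{s\ge s_0}[L_\varepsilon(s)-\alpha s]>x\Big)\le e^{-(\alpha/c)(x+\alpha s_0/2)}\qquad(x\in\mathbb R,\ s_0\ge0).
$$
The same bound holds for $\sqrt c\,B$. Since $h(t)-h(t-s)\le C-\alpha s$, this gives uniform integrability and lets us truncate the time horizon uniformly in $\varepsilon$. Hence $\varepsilon n_v(t)/2\to b_c(t)$, with a uniform bound for all $t$ and all $c\in[c_1,c_2]$.

Apply Proposition 4(b) to the function $x\mapsto(2/\varepsilon)\varphi(\varepsilon x/2)$. We have $1-\lambda_*=O(\varepsilon)$ and $\langle n_v\rangle=O(1/\varepsilon)$, so the integral there is $O(1)$. Multiplying by $\varepsilon/2$ and letting $\varepsilon\to0$ proves the claim.

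**Step 2: an arbitrary deterministic environment.** For integrable $\mu$ and $\sigma^2$ on $[0,T]$, put
$$
z_c(t)=\frac1c\,\mathbb E\max_{0\le s\le t}\Big[\int_s^t\mu+\sqrt c\,B\Big(\int_s^t\sigma^2\Big)\Big].
$$
By Brownian scaling, this is the mean workload at time $t/c$ of the speed-$c$ queue started empty. We claim that
$$
c\mapsto\int_0^T\sigma^2(t)\,\varphi(z_c(t))\,dt\quad\text{is nonincreasing.} \tag{16}
$$

First let $\sigma=1$, and suppose $h_0(t)=\int_0^t\mu$ is smooth. Extend $h_0$ to a smooth function of period $T+1$. Choose a smooth $h_1$ whose derivative has period $T+1$, vanishes on $[0,T]$, and is positive on $(T,T+1)$. Apply Step 1 to $h=h_0-jh_1$ and let $j\uparrow\infty$.

The supremum defining $b_c(t)$ decreases with $j$. For $t\in[0,T]$ it converges to the maximum over $0\le s\le t$, because for each $\delta>0$ the terms with $s\ge t+\delta$ tend uniformly to $-\infty$. For $t\in(T,T+1)$ it converges to zero for the same reason. Dominated convergence gives (16).

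Replacing $h_0$ by a function within uniform distance $\delta$ changes $z_c$ by at most $2\delta/c$. So the result holds with $\int_s^t\mu$ replaced by $h_0(t)-h_0(s)$, for every continuous $h_0$. If $\sigma^2>0$, the time change $t\mapsto\int_0^t\sigma^2$ reduces (16) to this case. In general, replace $\sigma^2$ by $\sigma^2+\delta$ and let $\delta\downarrow0$.

**Step 3: stationary environments.** Let $Z_c^{(t)}$ be the supremum defining $Z_c$, restricted to times in $[0,t/c]$, and let $\bar Z_c^{(t)}$ be its conditional mean. Apply (16) to each path of the environment and take expectations. By stationarity,
$$
\frac1T\int_0^T\mathbb E\big[\sigma^2(0)\,\varphi(\bar Z_c^{(t)})\big]\,dt
$$
is nonincreasing in $c$. As $t\to\infty$, $\bar Z_c^{(t)}\uparrow\bar Z_c$. Letting $T\to\infty$ proves Theorem 1. ∎

## 6. Exponential service: proof of Theorem 3

Choose the time unit so that $\beta_1=1$. Proposition 4(a) extends to every nonnegative, locally integrable, periodic $\lambda$ with mean in $(0,1)$. To see this, convolve $\lambda$ with the heat kernel on the circle. The mean is preserved, the rates converge in $L^1$, and their primitives converge uniformly. Hence the functions $n_v$ converge uniformly.

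Now let $\lambda\ge0$ be integrable on $[0,T]$. Extend it by zero on $(T,T+j)$, repeat periodically, and let $j\to\infty$. For $t\in[0,T]$, the function $n_c(t)$ decreases to
$$
n_c^0(t)=\frac1c\,\mathbb E\sup_{0\le s\le t}\big[\Lambda(t)-\Lambda(s)-N_c(t)+N_c(s)\big].
$$
Indeed, the terms with $-j\le s<0$ are at most the term with $s=0$, and the supremum over $s<-j$ tends to $-\infty$. Thus
$$
\int_0^T\lambda\,n^0_{c_2}\le\int_0^T\lambda\,n^0_{c_1}+12\log(c_2/c_1)\int_0^T\lambda. \tag{17}
$$

We claim that $n_c^0(t)$ is the mean workload at time $t/c$ of the initially empty queue with arrival rate $\lambda(c\,\cdot)$. This is a form of the distributional Little law. By scaling it suffices to take $c=1$, with $\Lambda(0)=0$.

Represent the customers by the points of a unit Poisson process on $(0,\infty)$, a customer arriving when $\Lambda$ reaches its point. Start a pointer $D$ at $0$. At each epoch of an independent unit Poisson clock, move the pointer to the next point or to $\Lambda(t)$, whichever is nearer. In the first case that customer departs. This constructs the queue.

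By lack of memory, $\Lambda-D$ is the fluid queue with $v=1$ started empty. Given $D(t)$, the number of customers present is Poisson with mean $\Lambda(t)-D(t)$. So the mean queue length is $n_1^0(t)$. It equals the mean workload, because residual service times have mean one.

Finally, take expectations in (17), divide by $T\,\mathbb E\lambda(0)$, and let $T\to\infty$ as in Step 3. ∎

## 7. General service: proof of Theorem 2

Let $W(y)=\beta_1y+\sqrt{\beta_2}\,B(y)$. In this section, constants depend only on the service law.

**Lemma 9.** *Let $f:[0,\infty)\to[0,\infty]$ be a random nondecreasing function with $f(0)=0$, independent of $J$ and $W$. Put $V=\sup_y[J(y)-f(y)]$ and $Z=\sup_y[W(y)-f(y)]$. Then*
$$
\mathbb EV\le\mathbb EZ+C\log(2+\mathbb EZ),\qquad \mathbb EZ\le\mathbb EV+C\log(2+\mathbb EV).
$$

*Proof.* We use the theorem of Komlós, Major and Tusnády [5]. It states that a random walk whose steps have a finite moment generating function near zero can be coupled with a Brownian motion of the same drift and variance so that, for all $n\ge1$ and $x\ge0$, their maximal distance at times $1,\dots,n$ exceeds $C\log n+x$ with probability at most $Ce^{-x/C}$.

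Apply this to $J$ at integer times. The oscillations of $J$ and $W$ on unit intervals have exponential tails. So we obtain a coupling, independent of $f$, in which $\Delta(y)=\sup_{y'\le y}|J(y')-W(y')|$ satisfies
$$
\|\Delta(y)\|_{L^2}\le C\log(2+y).
$$

By monotone convergence we may restrict both suprema to a bounded interval of $y$, so that both means are finite. Put $b=2+\mathbb EV$, and let $A_y$ be the event that $V>\sup_{y'\le y}[J(y')-f(y')]$.

On $A_y$ we have $V=J(y)+\Gamma$, where $\Gamma=\sup_{y'>y}[J(y')-J(y)-f(y')]$ is independent of $J(y)$. By the Berry–Esseen theorem [4], for $y\ge1$ the variable $J(y)$ lies in any given interval of length $x$ with probability at most $C(1+x)/\sqrt y$. Since $V\ge0$, taking $x=y^{1/4}$ gives
$$
\mathbb P(A_y)\le\mathbb P(V>x)+\mathbb P\big(J(y)+\Gamma\in[0,x]\big)\le Cb\,y^{-1/4}.
$$

Off $A_y$ we have $V\le Z+\Delta(y)$. So, with $y_i=2^ib^4$,
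$$
V-Z\le\Delta(y_0)+\sum_{i\ge0}\Delta(y_{i+1})\mathbf 1_{A_{y_i}} .
$$
By Cauchy–Schwarz,
$$
\mathbb EV-\mathbb EZ\le C\log b+C\sum_{i\ge0}(i+1+\log b)\,2^{-i/8}\le C\log(2+\mathbb EV).
$$
This implies $\mathbb EV\le2\mathbb EZ+C$. Substituting that bound into the logarithm gives the first inequality. The second follows by exchanging $J$ and $W$. ∎

Give the environment the law biased by $\lambda(0)/\mathbb E\lambda(0)$, and apply Lemma 9 with
$$
f(y)=\inf\Big\{t\ge0:\int_{-t}^0\lambda(cs)\,ds\ge y\Big\}.
$$
Then $\mathbb EV=d(c)$. Also $\mathbb EZ=d_B(c)$, where $d_B(c)=\mathbb E[\sigma^2(0)Z_c]/\mathbb E\sigma^2(0)$ is computed under the original law, for the Brownian queue with $\mu=\beta_1\lambda-1$ and $\sigma^2=\beta_2\lambda$.

By Theorem 1, $d_B(c_2)\le d_B(c_1)$. Hence
$$
d(c_2)\le d_B(c_1)+C\log\big(2+d_B(c_1)\big),\qquad d_B(c_1)\le d(c_1)+C\log\big(2+d(c_1)\big).
$$
Combining these and enlarging $C$ gives the first assertion of Theorem 2.

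For the second assertion, Rolski's bound [10] gives $d(c_1)\ge\beta_2/(4\beta_1(1-\rho))$ when $\rho\ge\frac12$. Since $x\mapsto\log(2+x)/x$ is decreasing, the relative error is at most $C'(1-\rho)\log\frac1{1-\rho}$. ∎
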